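\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\newcommand{\Op}{O_{\prec}}
\DeclareMathOperator{\sgn}{sgn}

\title[Expansion of the polymer free energy]
{High temperature expansion of the free energy for one-dimensional
directed polymers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The difference between the quenched and annealed free energies of the
one-dimensional directed polymer is known to be equivalent to
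$-\beta^4/6$ as $\beta\to0$. We compute its expansion up to and including
order $\beta^7$, with a polynomial error bound, for every environment
with an exponential moment. When the third cumulant vanishes we also
obtain the term of order $\beta^8$. The proof compares the model with the
log-gamma polymer and evaluates the overlap of three replicas.
\end{abstract}

\maketitle

{\footnotesize
\noindent{\bf Short Title.} Expansion of the polymer free energy

\noindent{\bf Key words and phrases.} Directed polymers, free energy,
high temperature expansion, log-gamma polymer, replica overlap.

\noindent{\bf MSC 2020 subject classifications.} Primary 60K35;
secondary 60K37, 82B44, 82D60\par}

\section{Introduction}

Denote by $P$ the law of the simple random walk $\omega=(\omega_t)_{t\geq0}$
on $\Z$ with $\omega_0=0$. The environment is an i.i.d.\ field
$\eta=(\eta(t,x))$ with law $Q$, of mean $0$ and variance $1$. The letters
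$P$ and $Q$ also denote expectations. We assume that
$\lambda(\beta)=\ln Q[e^{\beta\eta(t,x)}]$ is finite in a neighbourhood of
$0$, and we write $\kappa_j=\lambda^{(j)}(0)$ for the cumulants. At inverse
temperature $\beta>0$ the site $(t,x)$ carries the weight
$\zeta(t,x)=e^{\beta\eta(t,x)-\lambda(\beta)}$. The normalized partition
function and the polymer measure are
\begin{equation}\label{eq:model}
W_n=P\Big[\prod_{t=1}^n\zeta(t,\omega_t)\Big],\qquad
\mu_n(d\omega)=\frac1{W_n}\prod_{t=1}^n\zeta(t,\omega_t)\,P(d\omega),
\end{equation}
and the free energy is
\[
p(\beta)=\lim_{n\to\infty}\frac1n\,Q[\ln W_n]\leq0 .
\]
This function is non-increasing \cite{CY}, and it is negative exactly when
the polymer is localized \cite{CH,CSY}.

Comets and Vargas \cite{CV} proved that $p(\beta)<0$ for all $\beta>0$.
Their theorem has since been made quantitative. Lacoin \cite{La} showed that
$-p(\beta)$ is of order $\beta^4$, up to a logarithmic factor for
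non-gaussian environments. That factor was removed by Watbled \cite{Wa} for
infinitely divisible laws and by Alexander and Y\i ld\i r\i m \cite{AY} in
general. Nakashima then proved
\begin{equation}\label{eq:nak}
p(\beta)=-\tfrac16\beta^4+o(\beta^4),
\end{equation}
first under a concentration hypothesis \cite{N1} and later without it
\cite{N2}. To our knowledge, \eqref{eq:nak} is the sharpest result available
for a general environment, or even for the gaussian one; see the recent
summary in \cite[Theorem A]{BN}. We determine the next three terms, and
the next four when $\kappa_3=0$. Set
\begin{align*}
\sigma^2&=Q[(\zeta-1)^2]=e^{\lambda(2\beta)-2\lambda(\beta)}-1,\\
m&=Q[(\zeta-1)^3]=\kappa_3\beta^3+O(\beta^4).
\end{align*}

\begin{theorem}\label{th:main}
For every $\eps>0$, as $\beta\downarrow0$,
\begin{equation}\label{eq:main}
p(\beta)=-\frac{\sigma^4}{6}+\frac{\sigma^6}{3}+\frac{16}{45}\sigma^4m
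-\frac{65}{36}\sigma^8+O\big((|m|+\sigma^4)\,\sigma^{13/3-\eps}\big).
\end{equation}
In particular,
\begin{equation}\label{eq:beta}
\begin{split}
p(\beta)={}&-\frac{\beta^4}{6}-\frac{\kappa_3}{3}\beta^5
+\frac{6-6\kappa_3^2-7\kappa_4}{36}\beta^6\\
&+\frac{154\kappa_3-35\kappa_3\kappa_4-15\kappa_5}{180}\beta^7
+O(\beta^{22/3-\eps}).
\end{split}
\end{equation}
If $\kappa_3=0$, the error in \eqref{eq:main} is $O(\beta^{25/3-\eps})$.
For the gaussian environment,
\begin{equation}\label{eq:gauss}
p(\beta)=-\frac{\beta^4}{6}+\frac{\beta^6}{6}-\frac{121}{360}\beta^8
+O(\beta^{25/3-\eps}).
\end{equation}
\end{theorem}

When $\kappa_3\neq0$, the term in $\sigma^8$ is absorbed by the error, so
the coefficient of $\beta^8$ is not determined in that case. We do not
expect the error exponents to be optimal.

The proof uses neither \eqref{eq:nak} nor the continuum polymer. We
interpolate between the given weights and the weights of
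Sepp\"al\"ainen's log-gamma polymer \cite{Se} with the same mean and
variance. The change in free energy is governed by the difference of the
third moments, multiplied by the frequency $Y_3$ with which three
independent polymers occupy the same site (proposition \ref{prop:interp}).
An upper bound on $Y_3$ gives the expansion up to order $\beta^6$. The
further terms are not those of the solvable model. They rest on theorem
\ref{th:Y3}, which shows that $Y_3\sim\frac{16}{15}\sigma^4$ uniformly
along the interpolation.

Several ideas come from earlier work. Matching moments with the log-gamma
polymer was used by Krishnan and Quastel \cite{KQ} and by Ransford
\cite{Ra} to study fluctuations when $\beta$ tends to $0$ with $n$. Our
reduction to finite volume is the cascade bound of \cite{CV}. Section
\ref{sec:triple} combines an integration by parts in the environment with
an exchange of two paths at their first meeting. This is a lattice version
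of the mechanism by which Gu and Quastel \cite{GQ} proved that the KPZ
equation preserves Brownian motion. In our setting no invariant measure is
explicit, and the boundary terms do not cancel. We control them through the
overlap of two replicas and the involution of Karlin and McGregor
\cite{KM}.

The constants we find for the overlaps agree with those of a Gibbs measure
in a Brownian potential, computed in the physics literature \cite{ML}. Das
and Zhu \cite{DZ} proved that a measure of this kind describes the
continuum polymer near its favourite point. We do not use these two works.

\section{Notations and preliminaries}

From now on, $\zeta=(\zeta(t,x))$ may be any field of positive i.i.d.\
weights of mean $1$, and $W_n,\mu_n$ are given by \eqref{eq:model}. We put
\[
X=\zeta-1,\qquad \sigma^2=Q[X^2],\qquad m=Q[X^3],\qquad
p_n=\frac1nQ[\ln W_n].
\]
By superadditivity, $p=\lim p_n=\sup p_n$.

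The bracket $\la\cdot\ra$ is the expectation over independent samples
$\omega^1,\omega^2,\dots$ of $\mu_n$, called replicas. Each of them is a
Markov chain. We write $\E=Q\la\cdot\ra$, and $\Pb$ for the corresponding
probability. The marginals and the overlaps are
\[
\pi_t(x)=\mu_n(\omega_t=x),\qquad
Y_k=\frac1n\sum_{t=1}^nQ\sum_x\pi_t(x)^k .
\]
For a path $\omega$ we set
\[
i_s=\omega_{s-1}-\omega_s,\qquad o_s=\omega_{s+1}-\omega_s,\qquad
a_s=i_s+o_s,\qquad \zeta_s=\zeta(s,\omega_s).
\]
A superscript $j$ on these symbols refers to the replica $\omega^j$.

Given a site $(s,y)$, let $W_n^{s,y}$ and $\la\cdot\ra_{s,y}$ be obtained
by replacing $\zeta(s,y)$ with $1$. Put $I_j=\one\{\omega^j_s=y\}$ and
$\rho=\rho_{s,y}=\la I_1\ra_{s,y}$. For a function $F$ of
$\omega^1,\dots,\omega^k$ we have, with $\zeta$ and $X$ evaluated at
$(s,y)$,
\begin{equation}\label{eq:cav}
W_n=W_n^{s,y}(1+\rho X),\qquad
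\la F\ra=\frac{\la F\,\zeta^{I_1+\dots+I_k}\ra_{s,y}}{(1+\rho X)^k}.
\end{equation}

\subsection{Finite volume and the log-gamma polymer}

The first lemma follows the proofs of theorems 3.3 and 3.6 in \cite{CV},
with the martingale decomposition of \cite{CSY} supplying the
concentration.

\begin{lemma}\label{lem:finite}
If $Q[\zeta^{-1}]\leq2$, then $n^{-1}\ln W_n\to p$ almost surely and
\[
0\leq p-p_n\leq5\sqrt{\ln(n+1)/n}.
\]
\end{lemma}

\begin{proof}
Let $Q_j$ be the conditional expectation given the weights up to time $j$.
Let $e^{U_j}$ be the ratio of $W_n$ to the partition function in which all
weights at time $j$ are set to $1$. It is a convex combination of these
weights, with coefficients independent of them. Hence $Q_{j-1}e^{U_j}=1$
and $Q_{j-1}e^{-U_j}\leq2$. The martingale increments of $\ln W_n$ are
$V_j=Q_jU_j-Q_{j-1}U_j$, and Jensen's inequality gives
$Q_{j-1}e^{\pm V_j}\leq2$. Since
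$e^{\alpha V}\leq1+\alpha V+\alpha^2e^{|V|}$ for $|\alpha|\leq1$, we get
\[
Q\big[e^{\alpha(\ln W_n-np_n)}\big]\leq e^{4\alpha^2n},
\qquad|\alpha|\leq1 .
\]
This implies the almost sure convergence.

Now let $0<\alpha\leq1$, and let $W_n(x)$ be the contribution to $W_n$ of
the paths ending at $x$. Cutting paths at multiples of $n$ and using the
subadditivity of $z\mapsto z^\alpha$, we find
\[
Q[W_{kn}^\alpha]\leq\Big(Q\sum_xW_n(x)^\alpha\Big)^k
\leq\big((n+1)Q[W_n^\alpha]\big)^k .
\]
By Jensen's inequality, $p\leq p_n+4\alpha+\ln(n+1)/(\alpha n)$. Take
$\alpha=\sqrt{\ln(n+1)/n}$.
\end{proof}

Let $\Gamma_\theta$ be a gamma variable of shape $\theta$ and scale $1$,
and let $\Psi$ be the digamma function. Sepp\"al\"ainen
\cite[Theorem 2.6]{Se} proved the following: if $Z_n$ is the sum, over the
$2^n$ paths, of the products of i.i.d.\ weights distributed as
$1/\Gamma_\theta$, then $n^{-1}\ln Z_n\to-\Psi(\theta/2)$ almost surely.

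For small $\sigma$, take $\theta=2+\sigma^{-2}$ and
$\zeta^*=(\theta-1)/\Gamma_\theta$. This weight has mean $1$, variance
$\sigma^2$ and third central moment
\begin{equation}\label{eq:mstar}
m^*=\frac{4\sigma^4}{1-\sigma^2}.
\end{equation}
Its free energy is $p^*=\ln z-\Psi(z+\frac12)$, where
$z=\frac{\theta-1}{2}=\frac{1+\sigma^2}{2\sigma^2}$. The expansion
$\Psi(z+\frac12)=\ln z+\frac1{24z^2}-\frac7{960z^4}+O(z^{-6})$ yields
\begin{equation}\label{eq:pstar}
p^*=-\frac{\sigma^4}6+\frac{\sigma^6}3-\frac{23}{60}\sigma^8
+O(\sigma^{10}).
\end{equation}

\subsection{Reduction to bounded weights}

Fix a constant $L\geq2$. A law of weights, together with a length $n$, is
called \emph{admissible} if
\[
|X|\leq b:=L\sigma\ln^2\sigma\quad\text{a.s.},\qquad
L^{-1}\sigma^{-22}\leq n\leq L\sigma^{-22}.
\]
A quantity is \emph{negligible} if it is $O(\sigma^A)$ for every $A$, as
$\sigma\to0$.

\begin{lemma}\label{lem:trunc}
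Let $\zeta$ be either $e^{\beta\eta-\lambda(\beta)}$ or $\zeta^*$, with
small variance $\sigma^2$, and let $n$ be in the above range. There is an
admissible weight $\tilde\zeta$ of variance $\sigma^2$ such that
$\tilde m-m$ is negligible and $\tilde p_n=p+O(\sigma^{10})$.
\end{lemma}

\begin{proof}
In both cases $Q[\zeta^8+\zeta^{-8}]$ stays bounded and
$Q(|X|>\sigma\ln^2\sigma)$ is negligible. The latter follows from the
exponential tails of $\eta$, or from Chernoff's bound for $\Gamma_\theta$.
Set
\[
X'=X\one\{|X|\leq\sigma\ln^2\sigma\},\qquad
\tilde\zeta=1+\sigma\,\frac{X'-Q[X']}{\sqrt{\operatorname{Var}X'}} .
\]
By H\"older's inequality, $Q[X']$ and $\sigma^2-\operatorname{Var}X'$ are
negligible, and so are $\tilde m-m$ and $Q|\ln\tilde\zeta-\ln\zeta|$. In
particular $\tilde\zeta$ is admissible. Bounding
$|\ln\tilde W_n-\ln W_n|$ by a sum over all accessible sites gives
$|\tilde p_n-p_n|\leq(n+1)Q|\ln\tilde\zeta-\ln\zeta|$. We conclude with
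lemma \ref{lem:finite}.
\end{proof}

Until the proof of theorem \ref{th:main}, all weights are admissible and
$\sigma$ is small. Estimates may depend on $L$. They are uniform in the
law, in $n$, and in all times and sites.

We borrow a notation from random matrix theory \cite{EKY}. For a random
variable $U$ and a deterministic $v\geq0$, we write $U\prec v$, or
$U=\Op(v)$, if for all $\eps,A>0$ and all sufficiently small $\sigma$,
\[
\Pb\big(|U|>\sigma^{-\eps}v+\sigma^A\big)\leq\sigma^A .
\]
This also applies to deterministic $U$; for instance $b\prec\sigma$ and
$\ln n\prec1$. The relation is preserved by maxima over polynomially many
variables. If $U$ is bounded and $U\prec v$, then every conditional
expectation of $|U|$ is $\Op(v)$, by Markov's inequality. In that case we
also have $\E|\Phi U|\prec v\,\E|\Phi|$ for bounded $\Phi$.

\subsection{Local estimates on the polymer measure}

\begin{lemma}\label{lem:path}
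For $0\leq s<s+r\leq n$, we have
$\omega_{s+r}-\omega_s\prec\sqrt r+\sigma r$.
\end{lemma}

\begin{proof}
Let $I$ be a time interval of length $\ell$. Let $w(\omega)$ be the product
of the weights collected strictly inside $I$, and let $\nu$ be the polymer
measure with these weights set to $1$. For a set $B$ of paths,
\[
\mu_n(B)=\frac{\nu[w\one_B]}{\nu[w]}\leq\nu[w\one_B]\,\nu[1/w].
\]
Since $Q[\zeta^{-1}]\leq1+2\sigma^2$, any two paths satisfy
$Q[w(\omega)/w(\omega')]\leq e^{2\sigma^2\ell}$. As $\nu$ is independent of
$w$, we obtain $\Pb(B)\leq e^{2\sigma^2\ell}Q[\nu(B)]$.

Under $\nu$, given its values at the endpoints of $I$, the path on $I$ is a
simple random walk bridge. By Hoeffding's inequality for sampling without
replacement \cite{Ho}, it deviates from its chord by more than $h$ with
probability at most $2\ell e^{-h^2/(2\ell)}$. Hence, under $\Pb$, the
maximal deviation from the chord on $I$ is $\Op(\sqrt\ell+\sigma\ell)$.
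Setting all weights to $1$ gives in the same way
$\omega_n\prec\sqrt n+\sigma n$.

Now go from $[s,s+r]$ to $[0,n]$ through $O(\ln n)$ nested intervals, each
at most twice as long as the previous one. The slopes of two consecutive
chords differ by $\Op(r^{-1/2}+\sigma)$, and the last slope obeys the same
bound. Summing proves the lemma.
\end{proof}

\begin{lemma}\label{lem:bridge}
Fix $\eps\in(0,1)$. Let $P'$ be the law of a simple random walk bridge of
length $r\leq2\sigma^{-4+\eps}$ and slope $v$, where $|v|\leq1/2$. Let $w$
be the product of its interior weights, and let $-i$ be its last step. Then
\[
P'[w]-1\prec\sigma^{\eps/4},\qquad P'[i\,w]\prec|v|+\sigma .
\]
\end{lemma}

\begin{proof}
We index time by $0,\dots,r$. Let $J$ be the number of interior meetings of
two independent such bridges. We claim that
\begin{equation}\label{eq:J}
P'^{\otimes2}\big[e^{cJ/\sqrt r}\big]\leq C
\end{equation}
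for absolute constants $c,C>0$. By Stirling's formula, the steps in either
half of the bridge have a bounded density with respect to i.i.d.\ steps of
mean $v$. Two walks with such steps, started at the same point, meet at
time $j$ with probability at most $C/\sqrt j$. By the Markov property, if
$J'$ is their number of meetings up to time $r$, then $\binom{J'}{k}$ has
mean at most $(C\sqrt r)^k$. This gives \eqref{eq:J} for the meetings in
the first half. Time reversal and the Cauchy--Schwarz inequality prove the
claim.

For $q\geq2$, Rio's inequality \cite{Ri} states that
$\|U+V\|_q^2\leq\|U\|_q^2+(q-1)\|V\|_q^2$ whenever $V$ has conditional mean
zero given $U$. By induction on the number of sites, it implies
\[
\Big\|\sum_Ac_A\prod_{z\in A}X(z)\Big\|_q^2\leq\sum_AB^{|A|}c_A^2,
\qquad B=(q-1)b^2,
\]
where $A$ runs over sets of sites. Note that $B\sqrt r\prec\sigma^{\eps/2}$.

For $P'[w]$ the coefficients are $c_A=P'(\omega\text{ visits all of }A)$.
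Therefore
\[
\|P'[w]-1\|_q^2\leq P'^{\otimes2}[(1+B)^J-1]\leq CB\sqrt r .
\]
For $P'[iw]$ we have $c_\emptyset=-v$. If the latest time in $A$ is $u$,
then $c_A=P'[V_u;\,\omega\text{ visits all of }A]$, where
$V_u=(\omega_u-\omega_r)/(r-u)$. Hence
\begin{align*}
\|P'[iw]+v\|_q^2
&\leq2B\,P'^{\otimes2}\Big[(1+B)^J\Big(v^2J+\sum_{0<u<r}(V_u+v)^2\Big)\Big]\\
&\leq CB\,(v^2\sqrt r+\ln 2r).
\end{align*}
The last line uses \eqref{eq:J}, the Cauchy--Schwarz inequality, and the
bound $P'[(V_u+v)^4]\leq C(r-u)^{-2}$, which follows from Hoeffding's
inequality. Since $q$ is arbitrary, Markov's inequality concludes the
proof.
\end{proof}

\begin{proposition}\label{prop:local}
Let $0\leq s_-<s<s_+\leq n$ and $r=\min(s-s_-,s_+-s)$. Then
\begin{align}
\max_y\mu_n(\omega_s=y\mid\omega_{s_-},\omega_{s_+})
&\prec r^{-1/2}+\sigma^2,\label{eq:atom}\\
\la i_s\mid\omega_{s_-},\omega_s\ra
&\prec(s-s_-)^{-1/2}+\sigma,\label{eq:in}\\
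\la o_s\mid\omega_s,\omega_{s_+}\ra
&\prec(s_+-s)^{-1/2}+\sigma.\label{eq:out}
\end{align}
\end{proposition}

\begin{proof}
Fix $\eps\in(0,1)$. It is enough to prove each bound with an extra factor
$\sigma^{-\eps}$. For \eqref{eq:atom} we may then assume
$r\geq\sigma^{-\eps}$. Let $r'=\min(r,\lfloor\sigma^{-4+\eps}\rfloor)$. By
the Markov property and the stability of $\prec$ under conditional
expectation, we may replace $s_\pm$ with $s\pm r'$.

By lemma \ref{lem:path}, the slopes on $[s-r',s]$ and $[s,s+r']$ belong to
$[-\frac12,\frac12]$, except on an event of negligible probability. So we
need only consider those $y$ for which both slopes are in this range. For
such $y$, the conditional probability equals
\[
P'(\omega_s=y)\,\zeta(s,y)\,\frac{P'_-[w]\,P'_+[w]}{P'[w]},
\]
where $P'$ is the bridge on $[s-r',s+r']$ and $P'_\pm$ are the two bridges
obtained by cutting it at $(s,y)$. The first factor is $O(r'^{-1/2})$ by
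Stirling's formula. By lemma \ref{lem:bridge} and a union bound over the
endpoints, the remaining factors are bounded outside an event of negligible
probability. This proves \eqref{eq:atom}.

For \eqref{eq:in}, make the same reductions with $s-s_-$ in place of $r$.
The conditional mean is then $P'_-[iw]/P'_-[w]$, and the slope of the
bridge is $\Op(r'^{-1/2}+\sigma)$. Lemma \ref{lem:bridge} gives the result.
The same lemma, with time reversed, gives \eqref{eq:out}.
\end{proof}

For the rest of the paper we set
\[
T=\lceil\sigma^{-14/3}\rceil,\qquad \pi^*_t=\max_x\pi_t(x).
\]
For $T\leq t\leq n-T$, the proposition gives
\begin{equation}\label{eq:bulk}
\pi_t^*\prec\sigma^2,\qquad \la i_t\mid\omega_t\ra\prec\sigma,\qquad
\la o_t\mid\omega_t\ra\prec\sigma .
\end{equation}
The other values of $t$ contribute $O(T/n)=O(\sigma^{17})$ to the overlaps.
Thus
\begin{equation}\label{eq:Yk}
Y_k\prec\sigma^{2k-2},\qquad k=2,3,4 .
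\end{equation}

\section{Comparing polymers with log-gamma polymers}

\begin{proposition}\label{prop:interp}
Let $\nu_0,\nu_1$ be admissible laws with the same $\sigma$ and $n$, and
with third central moments $m_0,m_1$. Let $p_n^u$ and $Y_3^u$ refer to the
admissible law $(1-u)\nu_0+u\nu_1$. Then
\[
p_n^1-p_n^0=\frac{m_1-m_0}3\int_0^1Y_3^u\,du
+\Op\big(|m_1-m_0|\sigma^5+\sigma^{10}\big).
\]
\end{proposition}

\begin{proof}
Put $\varphi_j(\rho)=\int\ln(1+\rho X)\,d\nu_j$. The function
$u\mapsto p_n^u$ is a polynomial. Differentiating the product measure $Q^u$
one site at a time and using \eqref{eq:cav}, we get
\[
\frac{d}{du}p_n^u=\frac1n\sum_{t,x}
Q^u\big[\varphi_1(\rho_{t,x})-\varphi_0(\rho_{t,x})\big].
\]
The first two moments agree, so
$\varphi_1(\rho)-\varphi_0(\rho)=\frac13(m_1-m_0)\rho^3+O(b^4\rho^4)$.
Moreover $\rho_{t,x}=\pi_t(x)(1+O(b))$, by \eqref{eq:cav}. It remains to
apply \eqref{eq:Yk}.
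\end{proof}

Take for $\nu_0$ the truncation of $\zeta^*$ given by lemma
\ref{lem:trunc}. Since $|m_j|\leq b\sigma^2$, we deduce from
\eqref{eq:pstar} and \eqref{eq:Yk} that every admissible law satisfies
\begin{equation}\label{eq:six}
p_n=-\frac{\sigma^4}6+\frac{\sigma^6}3+\Op(\sigma^7).
\end{equation}
This is precise enough for the usual convexity argument to identify the
overlap of two replicas.

\begin{proposition}\label{prop:Y2}
For admissible weights, $Y_2=\frac23\sigma^2+\Op(\sigma^{5/2})$.
\end{proposition}

\begin{proof}
Consider the convex functions
\[
f(\gamma)=\frac1nQ\ln P\Big[\prod_{t=1}^n\zeta_t^\gamma\Big],\qquad
\Lambda(\gamma)=\ln Q[\zeta^\gamma].
\]
On $[0,3]$ we have $\Lambda'=O(\sigma^2)$ and
$\Lambda''=\sigma^2(1+O(b))$. For $\gamma\in[\frac12,\frac32]$, the weight
$\zeta^\gamma/Q[\zeta^\gamma]$ has variance
\[
v(\gamma)=e^{\Lambda(2\gamma)-2\Lambda(\gamma)}-1
=\gamma^2\sigma^2(1+O(b)),
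\]
and it is admissible for a larger constant $L$. By \eqref{eq:six},
$f=g+\Op(\sigma^7)$ on this interval, where $g=\Lambda-v^2/6+v^3/3$.

We have $g''=O(\sigma^2)$ and $v'(1)=2\sigma^2(1+O(b))$. By convexity,
$f'(1)$ lies between the left and right difference quotients of $f$ with
step $\sigma^{5/2}$. Consequently,
\begin{equation}\label{eq:fprime}
f'(1)=g'(1)+\Op(\sigma^{9/2})
=\Lambda'(1)-\tfrac23\sigma^4+\Op(\sigma^{9/2}).
\end{equation}
On the other hand,
\[
f'(1)-\Lambda'(1)=\frac1n\sum_{t,x}
Q\big[(\ln\zeta(t,x)-\Lambda'(1))\,\pi_t(x)\big].
\]
By \eqref{eq:cav}, $\pi_t(x)=\rho\zeta-\rho^2\zeta X/(1+\rho X)$, with
$\rho$ independent of $\zeta=\zeta(t,x)$. The term $\rho\zeta$ contributes
nothing, because $\Lambda'(1)=Q[\zeta\ln\zeta]$. The other term contributes
$-\sigma^2(1+O(b))Q[\rho^2]$. Hence
$f'(1)-\Lambda'(1)=-\sigma^2(1+O(b))Y_2$, and we compare with
\eqref{eq:fprime}.
\end{proof}

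\section{Computing the overlap of three replicas}\label{sec:triple}

Fix $t$ with $T\leq t\leq n-T$. Let $K(s)=(1-|s-t|/T)_+$ and
\[
D=\sum_sK(s)a_s=\frac{\omega_{t+T}-2\omega_t+\omega_{t-T}}T .
\]
For two replicas we define, with $\sgn0=0$,
\begin{gather*}
\delta^{jl}_s=\one\{\omega^j_s=\omega^l_s\},\qquad
S^{jl}_s=\sgn(\omega^j_s-\omega^l_s),\\
R^{jl}=\sum_{s\neq t}K(s)\,\delta^{jl}_s\,(\zeta_s^j)^{-2}
\big(S^{jl}_{s-1}+S^{jl}_{s+1}\big).
\end{gather*}
The time index is omitted from $\delta$, $S$, $\pi$ and $\pi^*$ when it
equals $t$.

A \emph{test function} is a deterministic function $\Phi$ of the positions
of $\omega^1,\dots,\omega^k$ at the three times $t-T$, $t$, $t+T$, with
$k\leq4$ and $|\Phi|\leq4$. Once $k$ is given, we write for any function
$F^{jl}$ of two replicas
\[
\widehat F=\sum_{j=2}^kF^{1j}-kF^{1,k+1}.
\]
We begin with an integration by parts formula.

\begin{proposition}\label{prop:ibp}
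For every test function $\Phi$ and for $q\in\{1,2\}$,
\begin{align}
\E[\Phi\,(D^1-a^1_t)]&=\sigma^2\,\E[\Phi\widehat R\,]
+\Op(\sigma^{7/3}\E|\Phi|),\label{eq:ibp}\\
\E[\Phi a^1_t]&=\E[\Phi a^1_t(\zeta^1_t)^{-q}]
+\Op(\sigma^3\E|\Phi|).\label{eq:att}
\end{align}
\end{proposition}

\begin{proof}
Let $\cF$ be generated by the weights and by the positions of all replicas
at times $t-T,t,t+T$. Given $\cF$, the replicas are independent. Fix $s$
with $0<|s-t|<T$, and let $r$ be its distance to the nearest of these three
times.

\emph{Step 1: flipping one corner.} Replacing $\omega^1_s$ with
$\omega^1_s+a^1_s$ is an involution on paths. It changes the sign of
$a^1_s$. It preserves $\Phi$, and also the weight of the path divided by
$\zeta^1_s$. Thus $\la\Phi a^1_s/\zeta^1_s\ra=0$. Subtracting this and
using \eqref{eq:cav}, we obtain
\[
\la\Phi a^1_s\ra=\sum_yX\,
\big\la\Phi a^1_sI_1\,\zeta^{\ell}(1+\rho X)^{-k}\big\ra_{s,y},
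\qquad \ell=I_2+\dots+I_k,
\]
where $X,\zeta,\rho,I_j$ refer to the site $(s,y)$. Taylor's formula gives
\[
\zeta^\ell(1+\rho X)^{-k}=1+(\ell-k\rho)X
+O\big(X^2(\ell(\ell-1)+\ell\rho+\rho^2)\big).
\]
We integrate over $X$, which is independent of $\la\cdot\ra_{s,y}$, and
represent each factor $\rho$ by a new replica. The main term is
\[
\sigma^2\big\la\Phi a^1_sI_1(I_2+\dots+I_k-kI_{k+1})\big\ra_{s,y}.
\]
The error is at most $Cb\sigma^2\mathcal E_y$, where
\[
\mathcal E_y=\sum_{2\leq j<l\leq k+2}\la|\Phi|I_1I_jI_l\ra_{s,y}.
\]
By \eqref{eq:cav} again, for $2\leq j\leq k+1$,
\[
\la\Phi a^1_sI_1I_j\ra_{s,y}
=\la\Phi a^1_sI_1I_j\,\zeta^{-2}\ra+O(b\,\mathcal E_y).
\]
In $\mathcal E_y$ we may replace $\la\cdot\ra_{s,y}$ with $\la\cdot\ra$ at
the cost of a constant factor. By \eqref{eq:atom}, three given replicas
coincide at time $s$ with conditional probability $\Op(r^{-1}+\sigma^4)$
given $\cF$. Summing over $y$, we find
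\begin{equation}\label{eq:step1}
\E[\Phi a^1_s]
=\sigma^2\,\E\big[\Phi\,\widehat\delta_s\,(\zeta^1_s)^{-2}a^1_s\big]
+\Op\big(\sigma^3(r^{-1}+\sigma^4)\E|\Phi|\big).
\end{equation}

\emph{Step 2: flipping a common corner.} Fix $j\geq2$. Let $e_1$ and $e_3$
be the elementary symmetric polynomials of degrees $1$ and $3$ in the four
signs $i^1_s,o^1_s,i^j_s,o^j_s$. Let $\one_\pm$ be the indicator that all
four signs equal $\pm1$. Expanding $\one_\pm$ as a product shows that
\begin{equation}\label{eq:e13}
e_1+e_3=8(\one_+-\one_-).
\end{equation}
Flipping both paths at time $s$ exchanges the events
$\{\delta^{1j}_s\one_+=1\}$ and $\{\delta^{1j}_s\one_-=1\}$. As in step 1,
it follows that
\[
\big\la\Phi\,\delta^{1j}_s(\zeta^1_s)^{-2}(e_1+e_3)\big\ra=0 .
\]
When $\omega^1_s=\omega^j_s$, we have
$a^1_s=\frac12e_1+S^{1j}_{s-1}+S^{1j}_{s+1}$. Therefore
\begin{equation}\label{eq:step2}
\big\la\Phi\,\delta^{1j}_s(\zeta^1_s)^{-2}a^1_s\big\ra
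=\big\la\Phi\,\delta^{1j}_s(\zeta^1_s)^{-2}
\big(S^{1j}_{s-1}+S^{1j}_{s+1}-\tfrac12e_3\big)\big\ra .
\end{equation}
Given $\cF$ and the positions at time $s$, the four signs are independent,
by the Markov property. Their means are $\Op(r^{-1/2}+\sigma)$, by
\eqref{eq:in} and \eqref{eq:out}. One of the two conditioning times that
surround $s$ is at distance at least $T/2$ from it. So either both signs
$i$ or both signs $o$ have mean $\Op(\sigma)$. Every monomial of $e_3$
contains a sign of each type. Together with \eqref{eq:atom}, this gives
\begin{equation}\label{eq:e3}
\E\big[\Phi\,\delta^{1j}_s(\zeta^1_s)^{-2}e_3\big]
\prec\sigma(r^{-1}+\sigma^2)(r^{-1/2}+\sigma^2)\,\E|\Phi| .
\end{equation}

\emph{Step 3: summation.} Insert \eqref{eq:step2} and \eqref{eq:e3} in
\eqref{eq:step1}, multiply by $K(s)$ and sum over $s\neq t$. The total
error is
\[
\Op\big(\sigma^3(\ln T+\sigma^2\sqrt T+\sigma^4T)\,\E|\Phi|\big)
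=\Op(\sigma^{7/3}\E|\Phi|).
\]
This proves \eqref{eq:ibp}.

\emph{Step 4: the time $t$.} The variable $\bar a=\E[a^1_t\mid\cF]$ is
$\Op(\sigma)$, by \eqref{eq:in} and \eqref{eq:out}. As a function of the
positions, it does not involve the weights at time $t$. The difference of
the two expectations in \eqref{eq:att} is
\[
\sum_yQ\big[(1-\zeta(t,y)^{-q})\,
\la\Phi\,\bar a\,\one\{\omega^1_t=y\}\ra\big].
\]
The density of $\la\cdot\ra$ with respect to $\la\cdot\ra_{t,y}$ is
$1+O(|X(t,y)|)$, and $Q[1-\zeta^{-q}]=O(\sigma^2)$. So the sum is
$O(\sigma^2\E|\Phi\bar a|)$, which proves \eqref{eq:att}.
\end{proof}

A first consequence is that $D$ hardly depends on the replica.

\begin{lemma}\label{lem:D}
We have $\E|D^1-\la D\ra|\leq\E|D^1-D^2|\prec\sigma^{7/3}$.
\end{lemma}

\begin{proof}
The first inequality is Jensen's. For the second, take $k=2$ and
$\Phi=D^1-D^2$. By symmetry, $\E[\Phi D^1]=\frac12\E[\Phi^2]$. Since
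$R^{jl}=-R^{lj}$, we have
\[
\la\Phi R^{12}\ra=2\la D^1R^{12}\ra,\qquad
\la\Phi R^{13}\ra=\la D^1R^{12}\ra ,
\]
so that $\la\Phi\widehat R\,\ra=0$. Flipping $\omega^1$ at time $t$ changes
$\Phi$ by $-2a^1_t/T$. Hence
\[
\la\Phi a^1_t/\zeta^1_t\ra=T^{-1}\la(a^1_t)^2/\zeta^1_t\ra=O(1/T).
\]
Proposition \ref{prop:ibp} now gives
$\E[\Phi^2]\prec\sigma^{14/3}+\sigma^{7/3}\E[\Phi^2]^{1/2}$, and the claim
follows.
\end{proof}

From now on, test functions depend only on the positions at time $t$. For
such $\Phi$ we set
\[
\cL(\Phi)=\E\big[\Phi\,(a^1_t+2\sigma^2\widehat S\,)\big].
\]
Define the antisymmetric function
\[
N(x,z)=\frac1T\sum_{r=0}^{T-1}
\big\la S^{12}_{t+r}+S^{12}_{t-r}\bigm|\omega^1_t=x,\ \omega^2_t=z\big\ra .
\]
Write $N^{jl}=N(\omega^j_t,\omega^l_t)$, and put
\[
\Delta=N^{12}+N^{23}+N^{31},\qquad \chi_s=S^{12}_s+S^{23}_s+S^{31}_s .
\]
The variable $\chi_s$ changes sign when two replicas are exchanged. It
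equals $\pm1$ if the three positions are distinct, and $0$ otherwise. For
any antisymmetric function $F$ of two positions at time $t$, relabelling
the replicas gives
\begin{equation}\label{eq:cyc}
\big\la\chi_t\,(F^{12}+F^{23}+F^{31})\big\ra
=3\big\la S^{12}(F^{12}-2F^{13})\big\ra .
\end{equation}

\begin{lemma}\label{lem:exch}
We have $\chi_t\Delta=|\Delta|$, and
\begin{equation}\label{eq:L}
\cL(\Phi)=\E\big[\Phi\,(D^1+\sigma^2\widehat N)\big]
+\Op(\sigma^{7/3}\E|\Phi|).
\end{equation}
\end{lemma}

\begin{proof}
Condition on the weights and on the positions at time $t$. Let $\tau$ be
the first time in $[t,t+T]$ at which $\omega^1$ and $\omega^j$ meet, with
$\tau=t+T$ if there is none. By parity, two paths cannot cross without
meeting. When they do meet, exchanging them after $\tau$ preserves the
conditional law and changes the sign of $S^{1j}_s$ for $s\geq\tau$.

It follows that the part $s>t$ of $R^{1j}$ has the same conditional mean as
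$S^{1j}K(\tau)(\zeta^1_\tau)^{-2}$. Likewise,
$T^{-1}\sum_{r=0}^{T-1}S^{1j}_{t+r}$ has the same conditional mean as
$S^{1j}(\tau-t)/T=S^{1j}(1-K(\tau))$. The same argument applies before time
$t$. So the conditional mean of $R^{1j}$ is $2S^{1j}-N^{1j}+O(b)$, and
\eqref{eq:L} follows from \eqref{eq:ibp}.

Next, $\Delta$ is the conditional mean of
$T^{-1}\sum_{r=0}^{T-1}(\chi_{t+r}+\chi_{t-r})$. It vanishes if two of the
three positions coincide, so suppose that they are distinct. Follow the
three paths from time $t$ to time $s$, and exchange the first pair that
meets, from its meeting time on. This involution shows that the conditional
mean of $\chi_s$ equals $\chi_t$ times the probability that no pair meets.
Thus $\chi_t\Delta\geq0$.
\end{proof}

We shall use three test functions, with $k=2$, $4$ and $3$ respectively:
\[
\Phi_1=S^{12},\qquad
\Phi_2=S^{12}S^{13}S^{14}(1-\delta^{23}\delta^{34}),\qquad
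\Phi_3=(\delta^{12}+\delta^{23})S^{13}.
\]
Let $H(x)=\sum_z\pi(z)\sgn(x-z)$, and set
\[
y_2=Q\sum_x\pi(x)^2,\qquad y_3=Q\sum_x\pi(x)^3,\qquad
u=Q\sum_x\pi(x)^2H(x)^2 .
\]

\begin{lemma}\label{lem:eval}
We have
\begin{align*}
\cL(\Phi_1)&=-y_2+\tfrac23\sigma^2+\Op(\sigma^3),\\
\cL(\Phi_2)&=-3u+\tfrac25\sigma^2+\Op(\sigma^3),\\
\cL(\Phi_3)&=-\tfrac32y_3+3\sigma^2(y_2-u)+\Op(\sigma^5).
\end{align*}
\end{lemma}

\begin{proof}
\emph{The terms containing $\widehat S$.} The intervals
$[H(x)-\pi(x),H(x)+\pi(x)]$ tile $[-1,1]$. Hence
$\sum\pi H^2=\frac13+O(\pi^*)$ and $\sum\pi H^4=\frac15+O(\pi^*)$. Since
the midpoint rule is exact for linear functions, we also have
\[
\sum_x\pi(x)H(x)\sgn(x-z)=\tfrac12\big(1-H(z)^2-\pi(z)^2\big).
\]
Using \eqref{eq:cyc} for the first line, we get
\begin{align*}
\la\Phi_1\widehat S\,\ra&=\tfrac13\la\chi_t^2\ra=\tfrac13+O(\pi^*),\\
\la\Phi_2\widehat S\,\ra&=\textstyle 3\sum\pi H^2-4\sum\pi H^4+O(\pi^*)
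=\tfrac15+O(\pi^*).
\end{align*}
For $k=3$ we have $\widehat S=S^{12}+S^{13}-3S^{14}$, so that
\begin{align*}
\la\delta^{12}S^{13}\widehat S\,\ra
&=\textstyle\sum\pi^2\,(1-\pi-3H^2),\\
\la\delta^{23}S^{13}\widehat S\,\ra
&=\textstyle\sum\pi^2\big(2(1-\pi)-\frac32(1-H^2-\pi^2)\big).
\end{align*}
Adding these gives
$\la\Phi_3\widehat S\,\ra=\frac32\sum\pi^2(1-H^2)+O((\pi^*)^2)$. Recall
from \eqref{eq:bulk} that $\pi^*\prec\sigma^2$.

\emph{The terms containing $a^1_t$.} In what follows, $x$ has the parity of
$t$ and $z$ the opposite parity. The quantity
\[
c(z)=\frac{\mu_n(\omega_{t-1}=\omega_{t+1}=z,\ \omega_t=z\pm1)}
{\zeta(t,z\pm1)}
\]
does not depend on the choice of sign. By the Markov property,
\[
4c(x\pm1)=\frac{\pi(x)}{\zeta(t,x)}
\big(1\pm\la i_t\mid\omega_t=x\ra\big)
\big(1\pm\la o_t\mid\omega_t=x\ra\big).
\]
With \eqref{eq:bulk}, this gives
\begin{equation}\label{eq:c}
c(x\pm1)\leq2\pi(x),\qquad \sum_x|4c(x\pm1)-\pi(x)|\prec\sigma .
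\end{equation}
Let $\psi(x)$ be the average of $\Phi$ over the other replicas when
$\omega^1_t=x$, and put $\nabla\psi(z)=\psi(z+1)-\psi(z-1)$. Then
\begin{equation}\label{eq:sbp}
\la\Phi a^1_t/\zeta^1_t\ra=2\sum_x\psi(x)\big(c(x+1)-c(x-1)\big)
=-2\sum_zc(z)\nabla\psi(z).
\end{equation}
For $\Phi_1$ we have $\psi=H$. For $\Phi_2$ we have
$\psi(x)=H(x)^3-\sum_{x'}\pi(x')^3\sgn(x-x')$. For $\delta^{23}S^{13}$ we
have $\psi(x)=\sum_{x'}\pi(x')^2\sgn(x-x')$. In these three cases
$\nabla\psi(z)$ equals, respectively,
\[
\sum_{x=z\pm1}\pi(x),\qquad
\sum_{x=z\pm1}\big(3\pi(x)H(x)^2+O(\pi(x)^2)\big),\qquad
\sum_{x=z\pm1}\pi(x)^2 .
\]
By \eqref{eq:c}, \eqref{eq:sbp} and \eqref{eq:att} with $q=1$,
\begin{gather*}
\E[\Phi_1a^1_t]=-y_2+\Op(\sigma^3),\qquad
\E[\Phi_2a^1_t]=-3u+\Op(\sigma^3),\\
\E[\delta^{23}S^{13}a^1_t]=-y_3+\Op(\sigma^5).
\end{gather*}

It remains to treat $\delta^{12}S^{13}$. This function is symmetric in the
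replicas $1$ and $2$, so we may replace $a^1_t$ with $e_1/2$, taken for
$s=t$ and $j=2$. By \eqref{eq:e13},
\begin{align*}
\la\delta^{12}S^{13}a^1_t(\zeta^1_t)^{-2}\ra
={}&4\sum_xH(x)\big(c(x+1)^2-c(x-1)^2\big)\\
&-\tfrac12\la\delta^{12}S^{13}(\zeta^1_t)^{-2}e_3\ra .
\end{align*}
Given the positions at time $t$, the mean of $e_3$ is $\Op(\sigma^3)$, by
\eqref{eq:bulk}. So the last term has expectation $\Op(\sigma^5)$. By
summation by parts and \eqref{eq:c}, the first term equals
\[
-4\sum_x\pi(x)\big(c(x+1)^2+c(x-1)^2\big)
=-\tfrac12\sum_x\pi(x)^3+\Op(\sigma^5).
\]
Using \eqref{eq:att} with $q=2$, we obtain
$\E[\delta^{12}S^{13}a^1_t]=-\frac12y_3+\Op(\sigma^5)$. Collecting the
terms proves the lemma.
\end{proof}

\begin{theorem}\label{th:Y3}
For admissible weights, $Y_3=\frac{16}{15}\sigma^4+\Op(\sigma^{13/3})$.
\end{theorem}

\begin{proof}
We denote by an overline the average over $T\leq t\leq n-T$. Thus
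$\overline{y_k}=Y_k+O(\sigma^{17})$.

Apply \eqref{eq:L} to $\Phi_1$. By lemma \ref{lem:D},
$\E[\Phi_1D^1]=\frac12\E[S^{12}(D^1-D^2)]\prec\sigma^{7/3}$. By
\eqref{eq:cyc} and lemma \ref{lem:exch},
$\E[\Phi_1\widehat N]=\frac13\E|\Delta|$. So lemma \ref{lem:eval} gives
\[
\tfrac13\sigma^2\,\E|\Delta|=\tfrac23\sigma^2-y_2+\Op(\sigma^{7/3}).
\]
By proposition \ref{prop:Y2}, the two main terms on the right cancel on
average. Therefore
\begin{equation}\label{eq:Delta}
\overline{\E|\Delta|}\prec\sigma^{1/3}.
\end{equation}

This estimate says that $N^{jl}$ is nearly a difference. Precisely, let
$M^j=\sum_x\pi(x)N(\omega^j_t,x)$ and $G^{jl}=N^{jl}-M^j+M^l$. Then
$G^{12}$ is the average of $\Delta$ over the third replica, so
$\E|G^{12}|\leq\E|\Delta|$. Also $G^{jl}=0$ when $\omega^j_t=\omega^l_t$.
We have
\[
\widehat N-\widehat G=kM^{k+1}-(M^1+\dots+M^k),
\]
which is symmetric in the replicas $1,\dots,k$.

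Call $\Phi$ \emph{balanced} if its sum over all permutations of these $k$
replicas vanishes. In that case $\la\Phi\ra=0$ and
$\la\Phi(\widehat N-\widehat G)\ra=0$, so \eqref{eq:L} becomes
\begin{equation}\label{eq:bal}
\cL(\Phi)=\E\big[\Phi\,(D^1-\la D\ra+\sigma^2\widehat G)\big]
+\Op(\sigma^{7/3}\E|\Phi|).
\end{equation}

The function $\Phi_2$ is balanced. To see this, sum it over the four
choices of the replica labelled $1$. If the four positions are distinct,
the terms are $+1,-1,+1,-1$. If exactly one pair coincides, two terms
vanish and the other two are opposite. In all other cases every term
vanishes. By \eqref{eq:bal} and lemma \ref{lem:D},
\[
\cL(\Phi_2)\prec\sigma^{7/3}+\sigma^2\E|\Delta| .
\]

The function $\Phi_3$ is balanced, because it changes sign when the
replicas $1$ and $3$ are exchanged. In \eqref{eq:bal}, the only term of
$D^1-\la D\ra+\sigma^2\widehat G$ that involves the replica $2$ is
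$G^{12}$, and $|\Phi_3G^{12}|\leq\delta^{23}|G^{13}|$. Thus, in every term,
averaging over the replica $2$ produces a factor of at most
$2\pi^*\prec\sigma^2$. Hence
\[
\cL(\Phi_3)\prec\sigma^2\big(\sigma^{7/3}+\sigma^2\E|\Delta|\big).
\]

We average these two bounds over $t$, and use \eqref{eq:Delta} and lemma
\ref{lem:eval}:
\[
\overline u=\tfrac2{15}\sigma^2+\Op(\sigma^{7/3}),\qquad
Y_3=2\sigma^2(Y_2-\overline u)+\Op(\sigma^{13/3}).
\]
Since $2(\frac23-\frac2{15})=\frac{16}{15}$, proposition \ref{prop:Y2}
completes the proof.
\end{proof}

We can now return to the original weights.

\begin{proof}[Proof of theorem \ref{th:main}]
Take $n=\lceil\sigma^{-22}\rceil$. Let $\nu_1$ and $\nu_0$ be the laws
given by lemma \ref{lem:trunc} for $e^{\beta\eta-\lambda(\beta)}$ and for
the weight $\zeta^*$ of the same variance. Theorem \ref{th:Y3} holds
uniformly over their mixtures. So proposition \ref{prop:interp} gives
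\[
p(\beta)=p^*+\frac{16}{45}\sigma^4(m-m^*)
+\Op\big(|m-m^*|\sigma^{13/3}+\sigma^{10}\big).
\]
Inserting \eqref{eq:mstar} and \eqref{eq:pstar}, and noting that
$\frac{23}{60}+\frac{64}{45}=\frac{65}{36}$, we obtain \eqref{eq:main}.

From $\lambda(2\beta)-2\lambda(\beta)=\sum_{j\geq2}(2^j-2)\kappa_j\beta^j/j!$
we get
\[
\sigma^2=\beta^2+\kappa_3\beta^3+\frac{7\kappa_4+6}{12}\beta^4
+\frac{\kappa_5+4\kappa_3}{4}\beta^5+O(\beta^6).
\]
Together with $m=\kappa_3\beta^3+O(\beta^4)$, this yields \eqref{eq:beta}
and the assertion for $\kappa_3=0$. In the gaussian case,
$\sigma^2=e^{\beta^2}-1$ and $m=3\sigma^4+\sigma^6$. The coefficient of
$\beta^8$ is then
\[
-\frac7{72}+\frac12+\frac{16}{15}-\frac{65}{36}=-\frac{121}{360},
\]
which gives \eqref{eq:gauss}.
\end{proof}

\end{document}
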